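\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\U{\mathbb U}
\newcommand\cals{\mathcal S}
\newcommand\calb{\mathcal B}
\newcommand\calq{\mathcal Q}
\newcommand\norm{\mathcal N}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\title{Divisibility of class numbers: approaching the exponent one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Every positive integer~$\ell$ divides the class number of infinitely many number fields of any given degree $n\ge2$. For imaginary quadratic fields this goes back to Nagell~\cite{Na22}, for real quadratic fields to Yamamoto~\cite{Ya70} and Weinberger~\cite{We73}, and for higher degrees to Azuhata and Ichimura~\cite{AI84} and Nakano~\cite{Na85}.

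It is harder to say how many of these fields have discriminant at most~$X$ in absolute value. Murty~\cite{Mu99} found $\gg X^{1/2+1/\ell}$ imaginary quadratic ones; see \cite{So00,KL21} for later work in degree~$2$. For $n\ge3$, Bilu and Luca~\cite{BL05} obtained the lower bound
\begin{equation}
\label{ebl}
c(n,\ell)\,X^{\frac1{2(n-1)\ell}}.
\end{equation}
Their fields are totally real, have symmetric Galois group, and possess an ideal class of order~$\ell$. A geometric approach, which also counts fields with class groups of large rank, was then developed in \cite{Le07,GL12,BG18,GG20}; it is surveyed in~\cite{GL20}. As far as we know, all the exponents published for general~$n$ and~$\ell$ tend to~$0$ as~$n$ grows.

We obtain an exponent which tends to~$1/2$.

\begin{theorem}
\label{tm}
Let $\ell\ge2$, $d=\max\{2,\varphi(\ell)\}$ and $n\ge\max\{3,d\}$. Put
\begin{equation}
\label{emu}
\mu=\frac12-\frac{d-2}{2(n-1)}\left(1-\frac1\ell\right).
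\end{equation}
Then, for every signature in degree~$n$ and all large~$X$, there are $\gg_{n,\ell}X^\mu$ pairwise non-isomorphic $\cals_n$-fields~$K$ of this signature with $|D_K|\le X$ and with an ideal class of exact order~$\ell$. If $n\ge d+3$, one may also require~$D_K$ to be square-free.
\end{theorem}

Thus $\mu>\frac12-\frac\ell{2n}$, and for $\ell\in\{2,3,4,6\}$ we have $\mu=\frac12$ in every degree $n\ge3$. For comparison, the best lower bounds known for the number of \emph{all} $\cals_n$-fields have exponent $\frac12+O(\frac1n)$. Bhargava, Shankar and Wang~\cite{BSW22} reach $\frac12+\frac1{n-1}$, and a further small gain is given in~\cite{Pa24}. So the limit~$1/2$ in Theorem~\ref{tm} cannot be raised without new progress on counting the fields themselves.

The theorem is a special case of one which allows any abelian group and any local behaviour at finitely many places.

\begin{theorem}
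\label{tgen}
Let $A=\Z/m_1\times\cdots\times\Z/m_s$, where $s\ge1$ and all $m_i\ge2$, and let~$\ell$ be the exponent of~$A$. Put
$$
d=\varphi(m_1)+\cdots+\varphi(m_s)+\kappa,
$$
where $\kappa=1$ if some~$m_i$ equals~$2$, and $\kappa=0$ otherwise. Let $n\ge\max\{3,d\}$, and define~$\mu$ by~\eqref{emu}. Let~$S$ be a finite set of places of~$\Q$ containing~$\infty$, and for each $v\in S$ let~$K_v$ be an \'etale $\Q_v$-algebra of degree~$n$. Then for large~$X$ there are $\gg X^\mu$ pairwise non-isomorphic $\cals_n$-fields~$K$ with $|D_K|\le X$ such that:
\begin{enumerate}
\item $K\otimes\Q_v\cong K_v$ for all $v\in S$;
\item $K$ has an everywhere unramified Galois extension with group~$A$, in which all places above~$S$ split completely; in particular, $\Cl(K)$ has a subgroup isomorphic to~$A$;
\item if $n\ge d+3$, then $p^2\nmid D_K$ for all primes $p\notin S$.
\end{enumerate}
\end{theorem}

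Theorem~\ref{tm} is the case $A=\Z/\ell$, $S=\{\infty\}$. The choice $A=(\Z/2)^{n-1}$ shows, for instance, that more than~$X^{1/4}$ totally real $\cals_n$-fields have class number divisible by~$2^{n-1}$.

Two complements, with exponents independent of~$\ell$, remove the restriction $n\ge d$.

\begin{theorem}
\label{tall}
Let $n\ge3$ and $\ell\ge2$. For large~$X$ there are $\gg X^{1/n}$ pairwise non-isomorphic $\cals_n$-fields~$K$ with $|D_K|\le X$ and with an ideal class of exact order~$\ell$. In particular, there are $\gg X^{1/3}$ such cubic fields.
\end{theorem}

\begin{theorem}
\label{tcomp}
Let $\ell\ge2$, and let~$n$ be composite with least prime divisor~$p$. For large~$X$, the number of isomorphism classes of fields~$K$ of degree~$n$ with $|D_K|\le X$ and with an ideal class of exact order~$\ell$ is $\gg X$ if $p\le5$, and $\gg X^{1/2+1/p^2}$ otherwise.
\end{theorem}

Hence the bound~\eqref{ebl} is improved for all $n\ge3$ and $\ell\ge2$. The fields in Theorem~\ref{tall} are not totally real. Those in Theorem~\ref{tcomp} are imprimitive, and that theorem is only a short deduction from known counting results.

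According to the heuristics of Cohen, Lenstra and Martinet \cite{CL84,CM90}, a positive proportion of the fields of degree~$n$ should have class number divisible by~$\ell$, and the true exponent should be~$1$. There are $O(X)$ quartic fields with $|D_K|\le X$ \cite{Bh05,CDO02}, so Theorem~\ref{tcomp} gives a positive lower density for $n=4$ and every~$\ell$. We do not prove this in any other degree, nor for $\cals_n$-fields.

\medskip

In~\cite{BL05} one writes down an ideal whose $\ell$-th power is principal. To show that no smaller power is principal, one needs a full system of units, and this leaves a single free parameter. We construct the unramified extension instead, so that units play no role. We evaluate a fixed $A$-covering of the line, with~$d$ branch points, at a root of a variable polynomial~$f$ of degree~$n$. Ramification is avoided by making the values of~$f$ at the branch points $\ell$-th powers. This leaves $n+1-d$ coefficients of~$f$ free.

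Several ingredients are borrowed. Unramified extensions were obtained by specializing \'etale coverings by Mestre~\cite{Me92} and by Bilu and Gillibert~\cite{BG18}, who stress that this avoids the units. Our covering is the classical one coming from an isogeny of tori \cite[Section~4.2]{Se92}. The control of ramification by orders of contact with the branch points is familiar from \cite{Be91,DG95}. Polynomials with many free coefficients were used to count the fields generated by points on a curve by Lemke Oliver and Thorne~\cite{LT21}. To tell our fields apart we use a non-archimedean form of an argument of Sprindzhuk, and square-free discriminants come from Ekedahl's sieve~\cite{Ek91}.

Sections~\ref{skum}--\ref{ssq} contain the tools. Theorem~\ref{tgen} is proved in Sections~\ref{sfam}--\ref{sfield}, and the two complements in Sections~\ref{sabc} and~\ref{scomp}.

\subsection{Notations and Conventions}

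We write~$D_K$ and~$\Cl(K)$ for the discriminant and the class group of a number field~$K$. An \emph{$\cals_n$-field} is a field of degree~$n$ whose normal closure has Galois group~$\cals_n$ over~$\Q$. For a field~$k$ of characteristic~$0$ we put $G_k=\Gal(\bar k/k)$ and fix an embedding $\bar\Q\subset\bar k$. The group of $\ell$-th roots of unity is~$\U_\ell$, and $\Q_\infty=\R$.

A polynomial of bounded degree is identified with its vector of coefficients. A polynomial~$f$ of degree at most~$n$ is also viewed as the binary form $y^nf(x/y)$. If $f\in\Z[x]$ is irreducible of degree~$n$ over~$\Q$ and defines the field~$K$, then $\disc f$ is the discriminant of an order of~$K$~\cite{BM72}. Hence $|D_K|\le|\disc f|$, whether or not~$f$ is monic. A \emph{cube} is closed, has non-empty interior, and has sides parallel to the axes.

\textbf{In Sections~\ref{skum} and \ref{ssq}--\ref{sfield} the data are those of Theorem~\ref{tgen}}, and
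$$
N=n+1-d.
$$
Note that $d\ge2$ and $N\ge1$. Implicit constants may depend on these data and on the choices that we fix along the way.

\section{Kummer characters}
\label{skum}

Let~$\Phi_m$ be the $m$-th cyclotomic polynomial, and put
$$
\Delta(x)=x^\kappa\prod_{i=1}^s\Phi_{m_i}(x-3i)\in\Z[x].
$$
This polynomial is monic and separable of degree~$d$. Its set of roots~$B$ lies in $\Q(\U_\ell)$.

For a field~$k$ of characteristic~$0$ put $E_k=k[x]/(\Delta)$. An element $u\in E_{\bar k}$ is determined by its values $u(\beta)$, $\beta\in B$, which are arbitrary. The group~$G_k$ acts on~$E_{\bar k}$ through the coefficients, so that $(\sigma u)(\sigma\beta)=\sigma(u(\beta))$. Let
$$
W=\{u\in E_{\bar\Q}:u^\ell=1\}=\prod_{\beta\in B}W_\beta,
$$
where $W_\beta\cong\U_\ell$ consists of the $u\in W$ with $u(\beta')=1$ for all $\beta'\ne\beta$.

\begin{proposition}
\label{ppi}
There is a surjective homomorphism $\pi\colon W\to A$ which vanishes on the constants $\U_\ell\subset W$ and satisfies $\pi(\sigma u)=\pi(u)$ for all $\sigma\in G_\Q$.
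\end{proposition}

\begin{proof}
For a primitive $m_i$-th root of unity~$\zeta$, define a surjection $\log_\zeta\colon\U_\ell\to\Z/m_i$ by $w^{\ell/m_i}=\zeta^{\log_\zeta w}$. Let $\pi=(\pi_1,\ldots,\pi_s)$, where
$$
\pi_i(u)=
\begin{cases}
\sum_\zeta\log_\zeta u(3i+\zeta)&\text{if $m_i\ge3$},\\
\log_{-1}u(3i-1)-\log_{-1}u(0)&\text{if $m_i=2$},
\end{cases}
$$
the sum being over the primitive $m_i$-th roots of unity. Since $\log_{\sigma\zeta}(\sigma w)=\log_\zeta w$, each~$\pi_i$ is Galois invariant. If~$u$ is constant, then $\pi_i(u)=0$: this is clear for $m_i=2$, and for $m_i\ge3$ the terms of~$\zeta$ and~$\zeta^{-1}$ cancel. Finally, $\pi(W_{3i+\zeta})$ is the $i$-th factor of~$A$.
\end{proof}

Given $\eta\in E_k^*$, choose $z\in E_{\bar k}^*$ with $z^\ell=\eta$, and put
$$
\chi_\eta(\sigma)=\pi(\sigma z/z)\qquad(\sigma\in G_k).
$$

\begin{proposition}
\label{pchi}
\begin{enumerate}
\item\label{ihom}
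The map $\chi_\eta\colon G_k\to A$ is a continuous homomorphism, independent of~$z$ and of the embedding $\bar\Q\subset\bar k$. Its formation commutes with extensions of~$k$.
\item\label{itriv}
We have $\chi_{\eta\eta'}=\chi_\eta+\chi_{\eta'}$, and $\chi_\eta=0$ for $\eta\in k^*(E_k^*)^\ell$.
\item\label{iloc}
Let $k=\Q_p$ with $p\equiv1\pmod\ell$, let $g\in\Z_p^*$ be a primitive root modulo~$p$, and let $\beta\in B$. Assume that $\eta(\beta)/g$ and all $\eta(\beta')$ with $\beta'\ne\beta$ are $\ell$-th powers in~$\Q_p$. Then~$\chi_\eta$ is unramified, with image $\pi(W_\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sigma\tau z/z=\sigma(\tau z/z)\cdot(\sigma z/z)$, and replacing~$z$ by~$zu$ with $u\in W$ multiplies $\sigma z/z$ by $\sigma u/u$. So Part~\ref{ihom} follows from the invariance of~$\pi$.

The first assertion of Part~\ref{itriv} is clear. If $\eta\in k^*(E_k^*)^\ell$, we may take $z\in\bar k^*E_k^*$, and then $\sigma z/z$ is constant.

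In Part~\ref{iloc} we have $B\cup\U_\ell\subset\Q_p$. By Part~\ref{itriv} we may assume that $z(\beta)=g^{1/\ell}$ and that $z(\beta')=1$ for $\beta'\ne\beta$. The extension $\Q_p(g^{1/\ell})/\Q_p$ is unramified of degree~$\ell$. Hence $\sigma z/z$ is trivial on inertia and runs through all of~$W_\beta$.
\end{proof}

\section{Isomorphic fields}
\label{siso}

Sprindzhuk \cite[Lemma~8.6.4]{Sp82} observed that a field has few generators whose real conjugates are very close to prescribed numbers; see also \cite[Section~4]{BL05}. We need a version in which the closeness is $t$-adic and the generators need not be integral.

\begin{proposition}
\label{pspr}
Let~$K$ be a number field of degree~$n$, let~$t$ be a prime and~$\ell$ a positive integer. Let $b_1,\ldots,b_e\in\bar\Q_t$ be integral, with distinct residues. Let $H,Y,C$ be positive numbers with
$$
H^2Y^n\le Ct^{\ell e}.
$$
Consider the generators~$\theta$ of~$K$ with the following properties:
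\begin{enumerate}
\item $\theta$ is a root of a polynomial in~$\Z[x]$ of degree~$n$ whose leading coefficient is at most~$H$ in absolute value;
\item all complex conjugates of~$\theta$ are at most~$Y$ in absolute value;
\item there are embeddings $\sigma_1,\ldots,\sigma_e\colon K\to\bar\Q_t$ with $|\sigma_i\theta-b_i|_t\le t^{-\ell}$.
\end{enumerate}
Their number is bounded in terms of~$n$ and~$C$.
\end{proposition}

\begin{proof}
The embeddings~$\sigma_i$ are distinct, so there are at most~$n!$ possible tuples $(\sigma_1,\ldots,\sigma_e)$. Let $\theta\ne\theta'$ have the same tuple, let $a,a'$ be the leading coefficients, and put
$$
R=aa'\,\norm_{K/\Q}(\theta-\theta')\in\Q^*.
$$
For any prime~$p$, the Gauss lemma gives $|a|_p\prod_\sigma\max\{1,|\sigma\theta|_p\}\le1$, where~$\sigma$ runs through the embeddings $K\to\bar\Q_p$. The same holds for $a',\theta'$. Also,
$$
|\sigma\theta-\sigma\theta'|_p\le\max\{1,|\sigma\theta|_p\}\max\{1,|\sigma\theta'|_p\},
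$$
and for $p=t$, $\sigma=\sigma_i$ the left-hand side is at most~$t^{-\ell}$. Hence~$R$ is a non-zero integer divisible by~$t^{\ell e}$.

Fix an embedding $\iota\colon K\to\C$. Then
$$
t^{\ell e}\le|R|\le H^2(2Y)^{n-1}|\iota\theta-\iota\theta'|,
$$
so that $|\iota\theta-\iota\theta'|\ge2^{1-n}C^{-1}Y$. A disc of radius~$Y$ contains only $O_{n,C}(1)$ points with such mutual distances.
\end{proof}

\section{Square factors of the discriminant}
\label{ssq}

This section is needed only for the last assertion of Theorem~\ref{tgen}. That assertion concerns the discriminant of the field rather than that of the polynomial, so a sieve in codimension~$2$ suffices.

Call a binary form of degree~$n$ over a field \emph{degenerate} if, over the algebraic closure, it is divisible by the cube of a linear form or by the square of a quadratic form. The zero form is degenerate. By elimination theory, degeneracy over any field is equivalent to the vanishing of certain polynomials $\Psi_1,\ldots,\Psi_h$ in the coefficients. These polynomials have integer coefficients and depend only on~$n$.

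\begin{proposition}
\label{pnondeg}
Let $f\in\Z[x]$ be irreducible of degree~$n$ over~$\Q$, defining the field~$K$. If~$f$ is not degenerate modulo an odd prime~$p$, then $p^2\nmid D_K$.
\end{proposition}

\begin{proof}
Modulo~$p$, the form~$f$ is either separable, or the square of a linear form times a separable form coprime to it. By Hensel's lemma, $K\otimes\Q_p$ is either unramified, or the product of a quadratic algebra and an unramified one. Since~$p$ is odd, the discriminant of a quadratic \'etale $\Q_p$-algebra has valuation at most~$1$.
\end{proof}

\begin{proposition}
\label{psieve}
Assume that $N\ge4$. There is a constant $C_1=C_1(n)$ with the following property. Fix positive integers $M,P$, a vector $q_0\in\Z^N$ and a cube $\calq\subset\R^N$. Let~$H$ be large, and let $F\in\Z[x]$ have degree less than~$d$ and coefficients~$O(H)$. Among the integer polynomials $q\in H\calq$ of degree less than~$N$ with $q\equiv q_0\pmod M$, consider those for which $F+\Delta q$ is degenerate modulo some prime $p>P$ not dividing $M\disc\Delta$. Their proportion is at most
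$$
C_1/P+O(H^{-1/2}),
$$
uniformly in~$F$.
\end{proposition}

\begin{proof}
Let~$k$ be an algebraically closed field over which~$\Delta$ is separable, and let $Z_k\subset k^N$ be the set of~$q$ for which $F+\Delta q$ is degenerate. We claim that
\begin{equation}
\label{ecodim}
\dim Z_k\le N-2.
\end{equation}
A degenerate form vanishes on a divisor~$\mathfrak e$ of the projective line of the shape $3\xi$ or $2\xi+2\xi'$, where $\xi\ne\xi'$. Let~$j$ be the number of roots of~$\Delta$ in the support of~$\mathfrak e$. Since $\deg\mathfrak e\le4\le N$, the~$q$ for which~$\Delta q$ vanishes on~$\mathfrak e$ form a subspace of codimension $\deg\mathfrak e-j$. The~$q$ for which $F+\Delta q$ vanishes on~$\mathfrak e$ form a translate of this subspace, or the empty set. The divisors of given shape and given~$j$ depend on $\deg\mathfrak e-2-j$ parameters. This proves~\eqref{ecodim}.

Consider first the primes $p\le H^{1/2}$. The set~$Z_{\bar\F_p}$ is defined by equations of degree~$O_n(1)$, so by~\eqref{ecodim} it has $O_n(p^{N-2})$ points over~$\F_p$. For large~$H$, each residue class modulo~$p$ contains a proportion at most $(2/p)^N$ of our polynomials~$q$. Summing over $p>P$, we obtain the term~$C_1/P$.

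For the primes $p>H^{1/2}$, fix a monic $q^*\in\Z[x]$ of degree $N-1$ such that~$\Delta q^*$ is separable. Write $q=\tilde q+\lambda q^*$ with $\deg\tilde q<N-1$. Then $\tilde q\in\Z^{N-1}$ and $\lambda\in\Z$ are~$O(H)$. As a polynomial in~$\lambda$,
$$
D=\disc(F+\Delta\tilde q+\lambda\Delta q^*)
$$
has degree $2n-2$, and its leading coefficient is the fixed non-zero integer $\disc(\Delta q^*)$.

Form the resultant with respect to~$\lambda$ of~$D$ and $\sum_iu_i\Psi_i(F+\Delta q)$, where the~$u_i$ are new variables. It is a polynomial in~$\tilde q$ and the~$u_i$. It is not zero, because by~\eqref{ecodim} some line $\tilde q+\C q^*$ misses~$Z_\C$. Let $R(\tilde q)$ be a non-zero coefficient of some monomial in the~$u_i$. Then~$R$ has bounded degree and integer coefficients of size~$H^{O(1)}$. If $F+\Delta q$ is degenerate modulo~$p$, then~$p$ divides both~$D$ and~$R(\tilde q)$.

There are $O(H^{N-2})$ vectors~$\tilde q$ with $R(\tilde q)=0$, and they account for $O(H^{N-1})$ polynomials~$q$. For any other~$\tilde q$, the integer $R(\tilde q)$ has~$O(1)$ prime divisors $p>H^{1/2}$. For each of them, the congruence $D\equiv0\pmod p$ leaves $O(H^{1/2})$ values of~$\lambda$. Altogether we lose $O(H^{N-1/2})$ polynomials out of $\gg H^N$.
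\end{proof}

\section{Construction of the main family}
\label{sfam}

Let~$\gamma$ and~$q$ be polynomials with $\deg\gamma<d$ and $\deg q<N$. Denote by~$F_\gamma$ the remainder of~$\gamma^\ell$ modulo~$\Delta$, and put
\begin{equation}
\label{ef}
f_{\gamma,q}=F_\gamma+\Delta q.
\end{equation}
This polynomial has degree at most~$n$, and has integer coefficients if~$\gamma$ and~$q$ do. It satisfies
\begin{equation}
\label{eval}
f_{\gamma,q}(\beta)=\gamma(\beta)^\ell\qquad(\beta\in B).
\end{equation}
Conversely, any $f\in k[x]$ of degree at most~$n$ whose class in~$E_k$ is an $\ell$-th power has the form~\eqref{ef}. The \emph{scaling} $(\gamma,q)\mapsto(\lambda\gamma,\lambda^\ell q)$, where $\lambda\in k^*$, multiplies~$f_{\gamma,q}$ by~$\lambda^\ell$ and does not change its roots.

Fix an integer
\begin{equation}
\label{ep}
P\ge4(4n^2+C_1),
\end{equation}
where~$C_1$ comes from Proposition~\ref{psieve} (take $C_1=0$ if $N<4$). We enlarge~$S$ to a finite set~$\Sigma$ in three steps. At each new prime~$v$ we prescribe an \emph{unramified} algebra~$K_v$.
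\begin{enumerate}
\item[(a)] Add three new primes, with algebras of splitting types $(n)$, $(n-1,1)$ and $(2,1,\ldots,1)$.
\item[(b)] For each $\beta\in B$ add a new prime $p_\beta\nmid\ell\disc\Delta$ which splits completely in the field generated by~$\U_\ell$ and the $\ell$-th roots of all differences of elements of~$B$. Take these primes distinct, and put $K_v=\Q_v^n$.
\item[(c)] Add all remaining primes which divide $\ell\disc\Delta$ or do not exceed~$P$, and put $K_v=\Q_v^n$.
\end{enumerate}

Suppose that $f\in\Q_v[x]$ is coprime to~$\Delta$. Each root $\theta\in\bar\Q_v$ of~$f$ gives an element $\theta-x\in E_{\Q_v(\theta)}^*$, and hence a character $\chi_{\theta-x}$ of~$G_{\Q_v(\theta)}$. We call these the \emph{local characters} of~$f$.

\begin{proposition}
\label{plocal}
For each $v\in\Sigma$ there is a non-empty open set $\Omega_v\subset\Q_v^d\times\Q_v^N$, stable under scaling, such that for $(\gamma,q)\in\Omega_v$ the polynomial $f=f_{\gamma,q}$ has the following properties.
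\begin{enumerate}
\item It has degree~$n$, is coprime to~$\Delta$, and $\Q_v[x]/(f)\cong K_v$.
\item If~$v$ is none of the~$p_\beta$, all its local characters are trivial.
\item If $v=p_\beta$, all its local characters are unramified, and one of them has image~$\pi(W_\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall use repeatedly that, in an \'etale $\Q_v$-algebra, every element close enough to~$1$ is the $\ell$-th power of an invertible element. We first construct one polynomial~$f_v$ of the form~\eqref{ef} with the required properties, together with a root $\theta_v\in K_v$ which generates~$K_v$.

Suppose that~$v$ is none of the~$p_\beta$. Take an invertible generator of the algebra~$K_v$, and multiply it by a scalar of large absolute value. We obtain a generator~$\theta_v$ such that $1-x/\theta_v$ is an invertible $\ell$-th power in $K_v[x]/(\Delta)$. Its norm
$$
f_v=\norm_{K_v/\Q_v}(1-x/\theta_v)
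$$
has degree~$n$ and is an invertible $\ell$-th power in~$E_{\Q_v}$. Since $\theta-x=\theta(1-x/\theta)$, the local characters of~$f_v$ are trivial by Proposition~\ref{pchi}:\ref{itriv}.

Now let $v=p=p_\beta$, and let $g>1$ be an integer which is a primitive root modulo~$p$. Put
$$
\theta_1=\beta+p^\ell g,\qquad\theta_2=\beta+p^\ell g^{-1},
$$
and choose distinct $\theta_3,\ldots,\theta_n\in\Q_p$ of large absolute value. Let $\theta_v=(\theta_1,\ldots,\theta_n)$ and
$$
f_v=(\theta_1-x)(\theta_2-x)\prod_{j=3}^n(1-x/\theta_j).
$$
For $\beta'\ne\beta$, the numbers $\theta_1-\beta'$ and $\theta_2-\beta'$ are congruent modulo~$p$ to the unit $\beta-\beta'$. By the choice of~$p$ they are $\ell$-th powers. Moreover, $(\theta_1-\beta)(\theta_2-\beta)=p^{2\ell}$. Hence~$f_v$ is an invertible $\ell$-th power in~$E_{\Q_p}$. Proposition~\ref{pchi}:\ref{iloc} applies to~$\theta_1-x$ and~$\theta_2-x$, and the other local characters are trivial.

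It remains to perturb~$f_v$. Since $f_v'(\theta_v)\in K_v^*$, the implicit function theorem shows that every~$f$ of degree at most~$n$ close to~$f_v$ has a root $\theta_f\in K_v$ close to~$\theta_v$. Then~$\theta_f$ also generates~$K_v$, and $(\theta_f-x)/(\theta_v-x)$ is an invertible $\ell$-th power in $K_v[x]/(\Delta)$. So~$f$ defines the same algebra as~$f_v$ and has the same local characters. We take for~$\Omega_v$ the union of all scalings of a small neighbourhood of a pair giving~$f_v$.
\end{proof}

For a prime $p\in\Sigma$, the set~$\Omega_p$ meets~$\Z_p^{n+1}$, because it is stable under scaling. By the Chinese remainder theorem, we can fix a modulus~$M$, whose prime divisors are exactly the primes of~$\Sigma$, and an integer pair $(\gamma_0,q_0)$, such that every integer pair congruent to $(\gamma_0,q_0)$ modulo~$M$ lies in all these~$\Omega_p$. We also fix cubes $\calb\subset\R^d$ and $\calq\subset\R^N$ with $\calb\times\calq\subset\Omega_\infty$.

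\section{Suitable pairs}
\label{ssuit}

Let~$V_0$ be a large constant, to be fixed in the proof of Proposition~\ref{pcount}. For a prime $t\equiv1\pmod M$ put
\begin{equation}
\label{evh}
V=V_0t^{(d-2)/2},\qquad H=(tV)^\ell=V_0^\ell t^{\ell d/2},
\end{equation}
and
$$
\Gamma=\{\delta\in\Z^d\cap V\calb:\delta\equiv\gamma_0\bmod M\},\qquad
Q=\{q\in\Z^N\cap H\calq:q\equiv q_0\bmod M\}.
$$
Note that $t\notin\Sigma$.

\begin{definition}
\label{dsuit}
A pair $(\gamma,q)$, with $f=f_{\gamma,q}$, is \emph{suitable} (for~$t$) if the following hold.
\begin{enumerate}
\item\label{ibox} $\gamma\in t\Gamma$ and $q\in Q$.
\item\label{isimple} For every prime $p\notin\Sigma$, the polynomials $\Delta$, $f$ and~$f'$ have no common root in~$\bar\F_p$.
\item\label{isq} If $N\ge4$, then~$f$ is not degenerate modulo any prime $p\notin\Sigma$.
\end{enumerate}
\end{definition}

A pair satisfying condition~\ref{ibox} is congruent to $(\gamma_0,q_0)$ modulo~$M$, and is the scaling by~$tV$ of a point of $\calb\times\calq$. Hence it lies in~$\Omega_v$ for every $v\in\Sigma$. Since $\calb\times\calq$ is compact, the coefficients of~$F_\gamma$ and of~$f$ are~$O(H)$, the leading coefficient of~$f$ is $\gg H$ in absolute value, and the complex roots of~$f$ are~$O(1)$.

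The primes of step~(a) show that~$f$ is irreducible, and that its Galois group contains an $(n-1)$-cycle and a transposition. So~$f$ defines an $\cals_n$-field~$K_{\gamma,q}$, and
\begin{equation}
\label{edisc}
|D_{K_{\gamma,q}}|\le|\disc f|\ll H^{2n-2}.
\end{equation}

\begin{proposition}
\label{pcount}
If~$V_0$ is large enough, then for all large~$t$ there are $\gg V^dH^N$ suitable pairs.
\end{proposition}

\begin{proof}
For $\delta\in\Gamma$ put
$$
\rho(\delta)=\prod_{\beta\in B}\delta(\beta),\qquad
w(\delta)=\sum_{p\mid\rho(\delta),\ p\notin\Sigma}\frac1p.
$$
The integer~$\rho(\delta)$ is~$O(V^d)$. It is non-zero by~\eqref{eval}, because the polynomials coming from~$\Omega_\infty$ are coprime to~$\Delta$. As a polynomial in the constant term of~$\delta$, it is monic of degree~$d$. Hence a prime $p\notin\Sigma$ divides~$\rho(\delta)$ for a proportion at most $d/p+O(1/V)$ of all $\delta\in\Gamma$. All such primes exceed~$P$, so the mean value of~$w$ on~$\Gamma$ is at most
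$$
\sum_{p>P}\frac d{p^2}+O\left(\frac{\log V}V\right)\le\frac dP+O\left(\frac{\log V}V\right).
$$
The implicit constants here do not depend on~$V_0$. We fix~$V_0$ so large that for $V\ge V_0$ this mean value is at most~$2d/P$, and $|\Gamma|\gg V^d$. Then at least half of the elements of~$\Gamma$ satisfy $w(\delta)\le4d/P$.

Fix such a~$\delta$, put $\gamma=t\delta$, and let~$q$ run through~$Q$. Suppose that condition~\ref{isimple} fails at~$p$, with common root $b\in\bar\F_p$. Then $\gamma(b)=0$, so $p\mid t\rho(\delta)$. Also,
$$
F_\gamma'(b)+\Delta'(b)q(b)=0,\qquad\Delta'(b)\ne0.
$$
Once the other coefficients of~$q$ are given, this leaves at most~$d$ residue classes modulo~$p$ for its constant term. The integer $t\rho(\delta)$ has $O(\log H)$ prime divisors. Therefore condition~\ref{isimple} fails for a proportion at most
$$
d\,w(\delta)+\frac dt+O\left(\frac{\log H}H\right)\le\frac{4d^2}P+o(1)
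$$
of all $q\in Q$, as $t\to\infty$. By Proposition~\ref{psieve}, condition~\ref{isq} fails for a proportion at most $C_1/P+o(1)$. Both estimates are uniform in~$\delta$, and by~\eqref{ep} their sum is at most $1/4+o(1)$. Since $|Q|\gg H^N$, the proposition follows.
\end{proof}

\begin{theorem}
\label{tsuit}
For every large~$X$ there is a prime~$t$ whose suitable pairs define $\gg X^\mu$ pairwise non-isomorphic fields~$K$ with $|D_K|\le X$.
\end{theorem}

\begin{proof}
Let $(\gamma,q)$ be suitable, and $f=f_{\gamma,q}$. The~$d$ roots of~$\Delta$ in~$\bar\Q_t$ are integral and have distinct residues. For each such root~$\beta$ we have $|f(\beta)|_t\le t^{-\ell}$, by~\eqref{eval} and because $t\mid\gamma$. By condition~\ref{isimple} we have $|f'(\beta)|_t=1$. Hensel's lemma gives a root of~$f$ at distance at most~$t^{-\ell}$ from~$\beta$.

By~\eqref{evh} we have $H^2\ll t^{\ell d}$. So Proposition~\ref{pspr} applies with $e=d$ and $Y\ll1$. It shows that a given field is defined by only~$O(1)$ of our polynomials~$f$. In turn,~$f$ determines~$q$, and by~\eqref{eval} it leaves at most~$\ell^d$ possibilities for~$\gamma$. By Proposition~\ref{pcount}, the number of non-isomorphic fields is
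$$
\gg V^dH^N\gg H^{n+1-d+(d-2)/\ell}=H^{(2n-2)\mu}.
$$

Every interval $[T,2T]$ with~$T$ large contains a prime $t\equiv1\pmod M$. Hence we can choose~$t$ so that $H^{2n-2}\gg X$, while the bound~\eqref{edisc} does not exceed~$X$.
\end{proof}

\section{The field corresponding to a suitable pair}
\label{sfield}

Theorem~\ref{tgen} follows from Theorem~\ref{tsuit} and the next statement.

\begin{proposition}
For a suitable pair $(\gamma,q)$, the field $K=K_{\gamma,q}$ has the three properties listed in Theorem~\ref{tgen}.
\end{proposition}

\begin{proof}
By Proposition~\ref{plocal} we have $K\otimes\Q_v\cong K_v$ for all $v\in\Sigma$. This gives the first property, and shows that the primes of $\Sigma\setminus S$ do not divide~$D_K$. If $n\ge d+3$, then $N\ge4$. In this case condition~\ref{isq} and Proposition~\ref{pnondeg} take care of the primes outside~$\Sigma$, and the third property follows.

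Write $K=\Q(\theta)$, where~$\theta$ is a root of $f=f_{\gamma,q}$. Then $\theta-x\in E_K^*$, and we obtain a character
$$
\chi=\chi_{\theta-x}\colon G_K\to A.
$$
Its restrictions to the decomposition groups at the places above~$v$ are the local characters of~$f$ over~$\Q_v$. By Proposition~\ref{plocal}, it is unramified above~$\Sigma$, and trivial on the decomposition groups above~$S$. Its image contains~$\pi(W_\beta)$ for every $\beta\in B$. Hence~$\chi$ is surjective.

We show that~$\chi$ is also unramified at any place above a prime $p\notin\Sigma$. Let~$k$ be the maximal unramified extension of the completion of~$K$ at this place. Since $p\nmid\ell$, the field~$k$ contains~$B$, and every unit of~$k$ is an $\ell$-th power. By Proposition~\ref{pchi}:\ref{itriv}, it suffices to prove that
\begin{equation}
\label{eunr}
\theta-x\in k^*(E_k^*)^\ell.
\end{equation}
If $|\theta|_p>1$, then $(\theta-\beta)/\theta$ is a unit for every $\beta\in B$, and~\eqref{eunr} holds.

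Let $|\theta|_p\le1$ and $\beta\in B$. If $\theta-\beta$ is a unit, it is an $\ell$-th power. Otherwise, the residue of~$\beta$ is a common root of~$\Delta$ and~$f$, so $f'(\beta)$ is a unit by condition~\ref{isimple}. Taylor's formula and~\eqref{eval} give
$$
-\gamma(\beta)^\ell=f(\theta)-f(\beta)=(\theta-\beta)\bigl(f'(\beta)+(\theta-\beta)c\bigr)
$$
with an integral $c\in k$. The last factor is a unit, so $\theta-\beta$ is again an $\ell$-th power in~$k$. This proves~\eqref{eunr}.

Thus the fixed field of $\ker\chi$ is an extension of~$K$ with group~$A$, unramified at all finite and infinite places, in which the places above~$S$ split completely. By class field theory,~$A$ is a quotient of the finite abelian group~$\Cl(K)$, and hence is isomorphic to a subgroup of it.
\end{proof}

Theorems~\ref{tgen} and~\ref{tm} are proved.

\section{Arbitrary degrees}
\label{sabc}

We prove Theorem~\ref{tall} with the polynomials
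$$
f_a(x)=(x-a_0)(x-a_1)\cdots(x-a_{n-1})-t^\ell,\qquad a_0=0.
$$
Polynomials of this kind, and the use of power residues at auxiliary primes, go back to \cite{Ya70,AI84,Na85}. For counting, we keep the prime~$t$ fixed and let the integer vector $a=(a_1,\ldots,a_{n-1})$ vary. Varying such parameters is suggested in the final remarks of~\cite{BL05}.

\begin{proposition}
\label{pcong}
Let $n\ge3$ and $\ell\ge2$. There are a modulus~$M'$ and a residue class of vectors modulo~$M'$ with the following property. If~$a$ lies in this class and $t\equiv1\pmod{M'}$, then a root~$\theta$ of~$f_a$ generates an $\cals_n$-field~$K$. Moreover, for every prime $r\mid\ell$, the elements $\theta-a_1,\ldots,\theta-a_{n-1}$ are linearly independent in the $\F_r$-space $K^*/\pm(K^*)^r$.
\end{proposition}

\begin{proof}
The polynomial $(x-y_1)\cdots(x-y_n)-1$ has Galois group~$\cals_n$ over $\Q(y_1,\ldots,y_n)$ \cite[Proposition~3.1]{HLPT99}. By Hilbert's irreducibility theorem, some integer specialization has group~$\cals_n$ over~$\Q$. After a translation of~$x$, it has the form $x(x-a_1^*)\cdots(x-a_{n-1}^*)-1$. By Chebotarev's theorem, there are three primes modulo which it is separable, with factorization types $(n)$, $(n-1,1)$ and $(2,1,\ldots,1)$. We require $a\equiv a^*$ and $t\equiv1$ modulo these primes. Then~$f_a$ has Galois group~$\cals_n$.

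Next, for each $j=1,\ldots,n-1$ choose a new large prime $p_j\equiv1\pmod{2\ell}$, and a primitive root~$g_j$ modulo~$p_j$ with $g_j+g_j^{-1}+n-2\not\equiv0$. Modulo~$p_j$ we require
$$
t\equiv1,\qquad a_j\equiv g_j^{-1}-g_j,\qquad a_i\equiv g_j^{-1}-1\quad(i\ne0,j).
$$
Then~$g_j^{-1}$ is a root of~$f_a$ modulo~$p_j$. It is simple, because the derivative there equals $g_j+g_j^{-1}+n-2$. So there is an embedding $K\to\Q_{p_j}$ under which $\theta-a_j\equiv g_j$, and $\theta-a_i\equiv1$ for $i\ne0,j$. Since~$-1$ is an $\ell$-th power modulo~$p_j$, a relation $\prod_{i\ge1}(\theta-a_i)^{c_i}\in\pm(K^*)^r$ forces $r\mid c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tall}]
Let $t\equiv1\pmod{M'}$ be a large prime, and put $Y=t^{\ell/n}$. Fix a small $\eps=\eps(n)>0$. Consider the vectors~$a$ in the class of Proposition~\ref{pcong} such that all $|a_i|\le\eps Y$ and $a_0,\ldots,a_{n-1}$ are distinct modulo~$t$. The last condition removes a proportion $O(1/t+1/Y)$, so there are $\gg Y^{n-1}$ such vectors.

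The polynomial $Y^{-n}f_a(Yx)$ is close to $x^n-1$. Hence the roots of~$f_a$ are at most~$2Y$ in absolute value, and not all of them are real. It follows that $|D_K|\ll Y^{n(n-1)}$, and that the unit rank of~$K$ is at most $n-2$. The only roots of unity in the $\cals_n$-field~$K$ are~$\pm1$.

The ideals $(\theta-a_i)$, $0\le i<n$, have product~$(t)^\ell$. They are pairwise coprime, since $t\nmid a_i-a_j$ for $i\ne j$. So $(\theta-a_i)=\mathfrak a_i^\ell$ for some ideals~$\mathfrak a_i$. Suppose that, for some prime $r\mid\ell$, all the~$\mathfrak a_i^{\ell/r}$ are principal. Then each $\theta-a_i$ is a unit times an $r$-th power. But the units span a subspace of dimension at most $n-2$ in $K^*/\pm(K^*)^r$, which contradicts Proposition~\ref{pcong}. Thus the classes of the~$\mathfrak a_i$ generate a group of exponent exactly~$\ell$, and this group contains an element of order~$\ell$.

Finally, $f_a(0)=-t^\ell$ and $t\nmid f_a'(0)$, so~$f_a$ has a root in~$t^\ell\Z_t$. Apply Proposition~\ref{pspr} with $e=1$, $b_1=0$, $H=1$, and with~$2Y$ in place of~$Y$. It shows that each field is defined by~$O(1)$ of the polynomials~$f_a$. The polynomial~$f_a$ determines the~$a_i$ up to order. We obtain $\gg Y^{n-1}$ non-isomorphic fields, and it remains to choose~$t$ so that $Y^{n(n-1)}$ lies between two suitably small constant multiples of~$X$.
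\end{proof}

\section{Composite degrees}
\label{scomp}

Ellenberg and Venkatesh \cite[Section~1]{EV06} remark that the extensions of one fixed subfield can already supply $\gg X$ fields of degree~$n$. We only have to choose this subfield well.

For a number field~$K_0$ and a prime~$p$, let $N_{K_0,p}(X)$ be the number of $K_0$-isomorphism classes of extensions of~$K_0$ of degree~$p$ whose relative discriminant has norm at most~$X$. For large~$X$,
\begin{equation}
\label{erel}
N_{K_0,p}(X)\gg X\quad(p\le5),\qquad N_{K_0,p}(X)\gg X^{1/2+1/p^2}\quad(p\ge7).
\end{equation}
The first bound is due to Datskovsky and Wright~\cite{DW88} for $p=2,3$, and to Bhargava, Shankar and Wang \cite[Theorem~1]{BSW15} for $p=5$. The second is part of \cite[Theorem~1.1]{EV06}.

\begin{proof}[Proof of Theorem~\ref{tcomp}]
Fix a field~$K_0$ of degree $n/p\ge2$ with an ideal class of order~$\ell$. It exists by~\cite{Ya70} if $n/p=2$, and by Theorem~\ref{tall} otherwise. Let~$L$ be its Hilbert class field.

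Only finitely many extensions~$K/K_0$ of degree~$p$ lie in~$L$. For all the others $K\cap L=K_0$, because~$p$ is prime. Then~$KL/K$ is an unramified abelian extension with group~$\Cl(K_0)$, and so~$\Cl(K)$ has an element of order~$\ell$.

The number~$|D_K|$ is $|D_{K_0}|^p$ times the norm of the relative discriminant. Each isomorphism class over~$\Q$ comes from at most~$n/p$ isomorphism classes over~$K_0$. The theorem now follows from~\eqref{erel}.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item
Let~$p$ be a prime. By the Golod--Shafarevich theorem, a field of degree~$n$ has an infinite $p$-class field tower if its class group has $p$-rank at least $2+2\sqrt{n+1}$. Apply Theorem~\ref{tgen} to an elementary $p$-group of rank $\lceil2+2\sqrt{n+1}\rceil$. For large~$n$, it gives $\gg X^{1/2-O(p/\sqrt n)}$ $\cals_n$-fields of any prescribed signature with square-free discriminant and infinite $p$-class field tower.

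\item
One would like the exponent~$1/2$ for $\cals_n$-fields for all~$n$ and~$\ell$. We have not proved this, and no other choice of~$\Delta$ will give it. Indeed, let~$\ell$ be prime, and let $\pi\colon W\to\Z/\ell$ be Galois invariant and non-trivial on~$W_\beta$. Then the stabilizer of~$\beta$ acts trivially on $W_\beta\cong\U_\ell$. Hence $\U_\ell\subset\Q(\beta)$ and $\deg\Delta\ge\ell-1$.
\end{enumerate}

{\small
\begin{thebibliography}{99}

\bibitem{AI84} \textsc{T.~Azuhata, H.~Ichimura}, On the divisibility problem of the class numbers of algebraic number fields, \textit{J. Fac. Sci. Univ. Tokyo} \textbf{30} (1984), 579--585.

\bibitem{Be91} \textsc{S.~Beckmann}, On extensions of number fields obtained by specializing branched coverings, \textit{J. reine angew. Math.} \textbf{419} (1991), 27--53.

\bibitem{Bh05} \textsc{M.~Bhargava}, The density of discriminants of quartic rings and fields, \textit{Ann. of Math.} \textbf{162} (2005), 1031--1063.

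\bibitem{BSW15} \textsc{M.~Bhargava, A.~Shankar, X.~Wang}, Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces, arXiv:1512.03035.

\bibitem{BSW22} \textsc{M.~Bhargava, A.~Shankar, X.~Wang}, Squarefree values of polynomial discriminants II, arXiv:2207.05592.

\bibitem{BG18} \textsc{Yu.~Bilu, J.~Gillibert}, Chevalley--Weil theorem and subgroups of class groups, \textit{Israel J. Math.} \textbf{226} (2018), 927--956.

\bibitem{BL05} \textsc{Yu.~Bilu, F.~Luca}, Divisibility of class numbers: enumerative approach, \textit{J. reine angew. Math.} \textbf{578} (2005), 79--91.

\bibitem{BM72} \textsc{B.~J.~Birch, J.~R.~Merriman}, Finiteness theorems for binary forms with given discriminant, \textit{Proc. London Math. Soc.} \textbf{24} (1972), 385--394.

\bibitem{CDO02} \textsc{H.~Cohen, F.~Diaz y Diaz, M.~Olivier}, Enumerating quartic dihedral extensions of~$\Q$, \textit{Compositio Math.} \textbf{133} (2002), 65--93.

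\bibitem{CL84} \textsc{H.~Cohen, H.~W.~Lenstra, Jr.}, Heuristics on class groups of number fields, \textit{Lecture Notes in Math.} \textbf{1068}, Springer, 1984, 33--62.

\bibitem{CM90} \textsc{H.~Cohen, J.~Martinet}, \'Etude heuristique des groupes de classes des corps de nombres, \textit{J. reine angew. Math.} \textbf{404} (1990), 39--76.

\bibitem{DG95} \textsc{H.~Darmon, A.~Granville}, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$, \textit{Bull. London Math. Soc.} \textbf{27} (1995), 513--543.

\bibitem{DW88} \textsc{B.~Datskovsky, D.~J.~Wright}, Density of discriminants of cubic extensions, \textit{J. reine angew. Math.} \textbf{386} (1988), 116--138.

\bibitem{Ek91} \textsc{T.~Ekedahl}, An infinite version of the Chinese remainder theorem, \textit{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{EV06} \textsc{J.~S.~Ellenberg, A.~Venkatesh}, The number of extensions of a number field with fixed degree and bounded discriminant, \textit{Ann. of Math.} \textbf{163} (2006), 723--741.

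\bibitem{GG20} \textsc{J.~Gillibert, P.~Gillibert}, Galois covers of $\mathbb P^1$ and number fields with large class groups, arXiv:2005.10920.

\bibitem{GL12} \textsc{J.~Gillibert, A.~Levin}, Pulling back torsion line bundles to ideal classes, \textit{Math. Res. Lett.} \textbf{19} (2012), 1171--1184.

\bibitem{GL20} \textsc{J.~Gillibert, A.~Levin}, A geometric approach to large class groups: a survey, arXiv:1803.05800.

\bibitem{HLPT99} \textsc{F.~Halter-Koch, G.~Lettl, A.~Peth\H o, R.~F.~Tichy}, Thue equations associated with Ankeny--Brauer--Chowla number fields, \textit{J. London Math. Soc.} \textbf{60} (1999), 1--20.

\bibitem{KL21} \textsc{K.~Kulkarni, A.~Levin}, Hilbert's irreducibility theorem and ideal class groups of quadratic fields, arXiv:2111.15582.

\bibitem{LT21} \textsc{R.~J.~Lemke Oliver, F.~Thorne}, Rank growth of elliptic curves in non-abelian extensions, \textit{Int. Math. Res. Not.} (2021), no.~24.

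\bibitem{Le07} \textsc{A.~Levin}, Ideal class groups, Hilbert's irreducibility theorem, and integral points of bounded degree on curves, \textit{J. Th\'eor. Nombres Bordeaux} \textbf{19} (2007), 485--499.

\bibitem{Me92} \textsc{J.-F.~Mestre}, Corps quadratiques dont le $5$-rang du groupe des classes est $\ge3$, \textit{C. R. Acad. Sci. Paris} \textbf{315} (1992), 371--374.

\bibitem{Mu99} \textsc{M.~R.~Murty}, Exponents of class groups of quadratic fields, \textit{Topics in Number Theory}, Kluwer, 1999, 229--239.

\bibitem{Na22} \textsc{T.~Nagell}, \"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper, \textit{Abh. Math. Sem. Univ. Hamburg} \textbf{1} (1922), 140--150.

\bibitem{Na85} \textsc{S.~Nakano}, On ideal class groups of algebraic number fields, \textit{J. reine angew. Math.} \textbf{358} (1985), 61--75.

\bibitem{Pa24} \textsc{G.~D.~Patil}, Weakly divisible rings, arXiv:2410.12970.

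\bibitem{Se92} \textsc{J.-P.~Serre}, \textit{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{So00} \textsc{K.~Soundararajan}, Divisibility of class numbers of imaginary quadratic fields, \textit{J. London Math. Soc.} \textbf{61} (2000), 681--690.

\bibitem{Sp82} \textsc{V.~G.~Sprindzhuk}, \textit{Classical Diophantine Equations in Two Unknowns} (Russian), Nauka, 1982; English translation: Lecture Notes in Math. \textbf{1559}, Springer, 1993.

\bibitem{We73} \textsc{P.~J.~Weinberger}, Real quadratic fields with class numbers divisible by~$n$, \textit{J. Number Theory} \textbf{5} (1973), 237--241.

\bibitem{Ya70} \textsc{Y.~Yamamoto}, On unramified Galois extensions of quadratic number fields, \textit{Osaka J. Math.} \textbf{7} (1970), 57--76.

\end{thebibliography}
}

\end{document}
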